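\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[3D Navier--Stokes equations with partial dissipation]{A necessary and sufficient condition for the stability of the 3D Navier--Stokes equations with componentwise partial dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible Navier--Stokes equations on $\R^3$ in which each of the nine viscous terms $\p_j^2u_i$ has its own coefficient $\nu_{ij}\ge0$. We determine all coefficients for which the rest state is stable in $H^s$, $s>\frac52$. Stability holds if and only if $\nu_{ii}+\nu_{ij}+\nu_{jj}>0$ and $\nu_{ij}+\nu_{ik}>0$ whenever $\{i,j,k\}=\{1,2,3\}$. Thus $145$ of the $512$ dissipation patterns are stable. Four viscous terms can be enough, and three never are. For all remaining patterns, a generic initial velocity generates a solution that is unbounded in $H^s$.
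\end{abstract}

\maketitle

\section{Introduction}

Models of the atmosphere, the ocean and thin shear layers often replace molecular viscosity by an effective viscosity. Its strength may depend on the direction of diffusion and on the velocity component being diffused. When the weakest terms are discarded, the resulting equations have only partial dissipation.

Such equations lie between two very different systems. Small solutions of the fully viscous Navier--Stokes equations stay small in Sobolev norms, while small solutions of the Euler equations can develop arbitrarily fine scales. It is natural to ask which viscous terms are needed for the first behavior.

This paper answers the question for the system
\begin{equation}\label{ns}
\begin{cases}
\p_tu_i+u\cdot\nabla u_i+\p_ip=\displaystyle\sum_{j=1}^3\nu_{ij}\,\p_j^2u_i,\qquad i=1,2,3,\quad x\in\R^3,\\
\nabla\cdot u=0,\qquad u(0)=u_0,
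\end{cases}
\end{equation}
with arbitrary constants $\nu_{ij}\ge0$. We write $\mathcal Lu$ for the viscous term, $\|\cdot\|$ for the $L^2$ norm, and $\Hs$ for the space of real divergence-free fields in $H^s(\R^3)$. The dissipation is measured by
\[
D_r(v)^2=\sum_{i,j}\nu_{ij}\|\p_jv_i\|_{H^r}^2,\qquad D=D_0 .
\]
The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on the $\nu_{ij}$ and the Sobolev indices.

The operator $\mathcal L$ is nonpositive and has constant coefficients, so the classical local theory of the Euler equations applies to \eqref{ns} (see, e.g., \cite{MB}). For $s>\frac52$ and $u_0\in\Hs$ there is a unique maximal solution $u\in C([0,T^*);\Hs)$. Its $H^s$ norm is unbounded if $T^*<\infty$, and higher regularity of $u_0$ persists on $[0,T^*)$. We prove the following dichotomy.

\begin{theorem}\label{main}
Let $s>\frac52$, and consider the conditions
\begin{align}
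\nu_{ii}+\nu_{ij}+\nu_{jj}&>0\quad\text{for all }i\ne j,\tag{H1}\label{H1}\\
\nu_{ij}+\nu_{ik}&>0\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.\tag{H2}\label{H2}
\end{align}

\noindent{\rm(i)} Suppose that both conditions hold, and let $\frac12<\sigma\le s$. There is $\epsilon=\epsilon(\nu,\sigma)>0$ such that, for $u_0\in\Hs$ with $\|u_0\|_{H^\sigma}\le\epsilon$, the solution is global and
\begin{equation}\label{bound}
\|u(t)\|_{H^r}^2+\int_0^tD_r(u)^2\,d\tau\lesssim\|u_0\|_{H^r}^2,\qquad t\ge0,\quad\sigma\le r\le s.
\end{equation}

\noindent{\rm(ii)} Suppose that one of the conditions fails. Then the data for which
\[
\sup_{0\le t<T^*}\|u(t)\|_{H^s}=\infty
\]
form a dense $G_\delta$ subset of $\Hs$. In particular, the rest state is unstable.
\end{theorem}

Part (ii) does not decide whether the growth occurs in finite or infinite time.

The conditions depend only on which coefficients vanish, so the stable patterns can be counted. There are $4\cdot27$ with at least two positive diagonal coefficients, $3\cdot12$ with exactly one, and one with none. This gives $145$ of the $512$ patterns. The smallest have four terms, for instance
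\[
\mathcal Lu=\big(\p_2^2u_1,\ \p_1^2u_2,\ \p_1^2u_3+\p_3^2u_3\big).
\]
On the other hand, $\mathcal Lu=(\Delta u_1,\Delta u_2,\p_3^2u_3)$ has seven terms and is unstable. So is the diagonal pattern $(\p_1^2u_1,\p_2^2u_2,\p_3^2u_3)$.

The closest earlier results concern horizontal viscosity, $\mathcal L=\p_1^2+\p_2^2$. Its small data theory is due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and was refined in \cite{If,Pa,CZ}. Feng, Wang and Wu \cite{FWW} recently proved well-posedness in the isotropic spaces $H^\sigma$, $\sigma>\frac12$, and norm inflation in $H^{1/2}$. Hence (i) cannot in general be extended to $\sigma=\frac12$. Only $22$ of the $145$ stable patterns contain a two-directional Laplacian acting on the whole velocity. Componentwise dissipation has been studied in two dimensions \cite{AGZ}, with hyperviscosity \cite{YJW,ML}, and for magnetohydrodynamics \cite{DXZ}. Paicu and Zhu \cite{PZ} obtained planar stability with one-directional viscosity for symmetric data in weighted spaces. These works give sufficient conditions on the dissipation. To our knowledge, no necessary and sufficient condition for \eqref{ns} was available.

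The proof of (i) uses dissipation that is absent from the equations but is supplied by the coupling between the components. Set
\[
q(\xi,a)=\sum_{i,j}\nu_{ij}\xi_j^2|a_i|^2,\qquad \mu(\xi)=\min_{i\ne j}(\xi_i^2+\xi_j^2)^{1/2},
\]
so that $\mu$ is the distance to the union of the coordinate axes. Under \eqref{H1} and \eqref{H2} the system dissipates at least at the rate $\mu^2$. All three axes may be undamped, so different factors of the nonlinearity may have different good directions. Part (b) of the next lemma deals with this. It adapts the anisotropic triple product estimate of Wu and Zhu \cite[Lemma 1.2]{WZ}, which has a planar forerunner in \cite{CW}.

\begin{lemma}\label{tools}
{\rm(a)} Let $\xi\in\R^3$ and $a\in\mathbb C^3$ satisfy $\xi\cdot a=0$. If \eqref{H1} holds, then $\sum_i|\xi_ia_i|^2\lesssim q(\xi,a)$. If \eqref{H2} also holds, then $\mu(\xi)^2|a|^2\lesssim q(\xi,a)$.

{\rm(b)} Let $\sigma>\frac12$, $l\in\{1,2,3\}$, and let $F_1,F_2,F_3\ge0$ be functions on $\R^3$. Then
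\[
\int_{\xi^1+\xi^2+\xi^3=0}\frac{F_1(\xi^1)F_2(\xi^2)F_3(\xi^3)}{\langle\xi^l\rangle^{\sigma}}
\lesssim\|F_1\|\,\|F_2\|^{\frac12}\|\mu F_2\|^{\frac12}\|F_3\|^{\frac12}\|\mu F_3\|^{\frac12}.
\]
\end{lemma}

From this lemma we derive, under \eqref{H1} and \eqref{H2}, the energy inequality
\begin{equation}\label{energy}
\frac d{dt}\|u\|_{H^r}^2+D_r(u)^2\le C\big(1+\|u\|_{H^\sigma}^2\big)D_\sigma(u)^2\|u\|_{H^r}^2
\end{equation}
for $H^\infty$ solutions and $r\ge\sigma>\frac12$.

Most of the work goes into (ii). The linearized flow is a contraction in every $H^s$, so there are no growing modes to follow. By Baire's theorem and scaling, (ii) reduces to the next statement.

\begin{proposition}\label{nec}
Let $s>\frac52$. If \eqref{H1} or \eqref{H2} fails, there are no constants $M,\epsilon_0>0$ such that every $u_0\in\Hs$ with $\|u_0\|_{H^s}\le\epsilon_0$ gives a global solution satisfying
\begin{equation}\label{hyp}
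\|u(t)\|_{\dot H^s}\le M\|u_0\|_{\dot H^s},\qquad t\ge0 .
\end{equation}
\end{proposition}

After a permutation of the coordinates, it suffices to treat three cases.
\begin{itemize}
\item[] Case I: $\nu_{11}=\nu_{13}=\nu_{31}=\nu_{33}=0$.
\item[] Case II: $\nu_{11}=\nu_{13}=\nu_{33}=0$, $\nu_{31}>0$ and $\nu_{22}+\nu_{23}+\nu_{32}>0$.
\item[] Case III: \eqref{H1} holds and $\nu_{12}=\nu_{13}=0$.
\end{itemize}
Indeed, if \eqref{H1} fails we may assume $\nu_{11}=\nu_{13}=\nu_{33}=0$. If Case II does not hold, then Case I holds, possibly after exchanging $x_1$ and $x_2$.

In each case, suitable small solutions follow a reduced equation with no smallness restriction. We construct flows of that equation with large deformation, and let them compress a short wave. Case I leads to the 2D Euler equations. Case II leads to a hydrostatic equation with a nonlocal viscosity, where we build a large strain from many weak layers. Case III leads to a Burgers equation with transverse transport, which we make weak by spreading the flow over a long range of $\log|x_2|$ and $\log|x_3|$.

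Several ideas here come from earlier work. The conversion of deformation into norm growth goes back to Koch \cite{Ko} and to Bourgain and Li \cite{BL}; see \cite{AS} for generic growth in the planar Euler equations. Strains at separated scales are superposed in \cite{BL,CM}, and slowly modulated planar flows are used in \cite{CG}. Conormal derivatives and a lower bound by duality also appear in the $H^{1/2}$ construction of \cite{FWW}.

Section \ref{s2} deduces Theorem \ref{main} from \eqref{energy} and Proposition \ref{nec}, and proves Lemma \ref{tools}. Section \ref{s3} proves \eqref{energy}. Sections \ref{s4}--\ref{s6} treat the three cases of Proposition \ref{nec}.

\section{Proofs of Theorem \ref{main} and Lemma \ref{tools}}\label{s2}

We shall repeatedly compare a solution $u$ with a divergence-free field $\bar u$. For a given $\bar p$, put
\[
f=\p_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p-\mathcal L\bar u,\qquad v=u-\bar u.
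\]
Then
\begin{equation}\label{rel}
\frac12\frac d{dt}\|v\|^2+D(v)^2=-\int(v\cdot\nabla\bar u)\cdot v\,dx-\int f\cdot v\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) First let $u_0\in H^\infty$. Take $r=\sigma$ in \eqref{energy}, and choose $\epsilon\le1$ with $4C(1+4\epsilon^2)\epsilon^2\le\frac12$. As long as $\|u\|_{H^\sigma}\le2\epsilon$, we have
\[
\|u(t)\|_{H^\sigma}^2+\frac12\int_0^tD_\sigma(u)^2\,d\tau\le\epsilon^2 .
\]
By continuity this holds on $[0,T^*)$. Gronwall's inequality in \eqref{energy} gives \eqref{bound}, and hence $T^*=\infty$.

For general $u_0$, truncate $\widehat u_0$ to large balls. By \eqref{rel}, the corresponding solutions converge in $L^2$ to the solution with datum $u_0$ at each $t<T^*$. Fatou's lemma gives \eqref{bound}, and again $T^*=\infty$.

(ii) Let $\mathcal F_n$ be the set of data with $\sup_{t<T^*}\|u(t)\|_{H^s}\le n$. Their solutions are global. By \eqref{rel} and Fatou's lemma, $\mathcal F_n$ is closed. By Baire's theorem it suffices to show that it has empty interior.

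Suppose that $\mathcal F_n$ contains the closed ball of radius $\epsilon$ about $a_0$. Let $\|w_0\|_{H^s}\le\epsilon$, let $a$ and $w$ be the solutions with data $a_0$ and $w_0$, and fix $t<T^*(w_0)$. By translation invariance, $w_0+a_0(\cdot+he_1)\in\mathcal F_n$. Call the corresponding solution $u^h$.

For $\bar u=w+a(\cdot+he_1)$, the residual $f$ consists of two cross terms, which tend to zero in $L^1(0,t;L^2)$ as $h\to\infty$. By \eqref{rel}, $u^h(t)$ converges weakly to $w(t)$. Thus $\|w(t)\|_{H^s}\le n$, and $\mathcal F_n$ contains the ball of radius $\epsilon$ about $0$.

Choose $\epsilon_0$ so that $\|w_0\|\le\epsilon_0$ and $\|w_0\|_{\dot H^s}\le\epsilon_0$ imply $\|w_0\|_{H^s}\le\epsilon$. The system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. This multiplies the $L^2$ norm by $\lambda^{-1/2}$ and the $\dot H^s$ norm by $\lambda^{s-1/2}$. Given $0<\|u_0\|_{H^s}\le\epsilon_0$, choose $\lambda\ge1$ with $\lambda^{s-1/2}\|u_0\|_{\dot H^s}=\epsilon_0$. The rescaled datum lies in $\mathcal F_n$, so \eqref{hyp} holds with $M=n/\epsilon_0$. This contradicts Proposition \ref{nec}.
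\end{proof}

\begin{proof}[Proof of Lemma \ref{tools}]
(a) Put $d_i=\xi_ia_i$. We claim that $\min(|d_i|,|d_j|)^2\lesssim q$ for $i\ne j$. This is clear if $\nu_{ii}$ or $\nu_{jj}$ is positive. Otherwise \eqref{H1} gives $\nu_{ij},\nu_{ji}>0$, and
\[
|d_id_j|=|\xi_ja_i|\,|\xi_ia_j|\lesssim q .
\]
Since $d_1+d_2+d_3=0$, the largest $|d_i|$ is at most twice the second largest. This proves the first assertion. Under \eqref{H2}, each $i$ then has some $j\ne i$ with $(\xi_i^2+\xi_j^2)|a_i|^2\lesssim q$. This proves the second.

(b) In one dimension, Young's and the Cauchy--Schwarz inequalities give
\[
\int_{t_1+t_2+t_3=0}w(t_n)f_1(t_1)f_2(t_2)f_3(t_3)\le\|w\|\,\|f_1\|\,\|f_2\|\,\|f_3\|,\qquad n=1,2,3 .
\]
Split $F_2$ and $F_3$ into three pieces each, according to the nearest coordinate axis. For a given pair of pieces, choose $i\ne j$ such that $|\xi_i|\le\mu(\xi)$ on the support of $F_2$ and $|\xi_j|\le\mu(\xi)$ on that of $F_3$. This is possible because each index has two admissible values. Let $k$ be the third index.

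Put $w_\alpha(t)=(\alpha+t^2/\alpha)^{-1/2}$, so that $\|w_\alpha\|^2=\pi$. Apply the one-dimensional inequality successively in the directions $i,j,k$, with the weights $w_\alpha(\xi^2_i)$, $w_{\alpha'}(\xi^3_j)$ and $\langle\xi^l_k\rangle^{-\sigma}$. The integral is at most
\[
C\|F_1\|\big(\alpha\|F_2\|^2+\alpha^{-1}\|\mu F_2\|^2\big)^{\frac12}\big(\alpha'\|F_3\|^2+\alpha'^{-1}\|\mu F_3\|^2\big)^{\frac12}.
\]
Optimizing in $\alpha$ and $\alpha'$ completes the proof.
\end{proof}

\section{Proof of \eqref{energy}}\label{s3}

We have $\frac12\frac d{dt}\|u\|_{H^r}^2+D_r(u)^2=-I$, where $I=\langle u\cdot\nabla u,u\rangle_{H^r}$. Write $I$ as an integral over $\xi^1+\xi^2+\xi^3=0$, with $\xi^3$ the frequency of the advecting field. Incompressibility gives $\widehat u(\xi^3)\cdot\xi^1=-\widehat u(\xi^3)\cdot\xi^2$. Symmetrizing in $\xi^1$ and $\xi^2$, we find
\[
|I|\lesssim\int\big|\langle\xi^1\rangle^{2r}-\langle\xi^2\rangle^{2r}\big|\,|\widehat u(\xi^3)\cdot\xi^2|\,|\widehat u(\xi^1)|\,|\widehat u(\xi^2)| .
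\]
Let $N=\max_n|\xi^n|$. Then
\[
\big|\langle\xi^1\rangle^{2r}-\langle\xi^2\rangle^{2r}\big|\lesssim|\xi^3|\langle N\rangle^{2r-1},\qquad
|\xi^3|\,|\widehat u(\xi^3)\cdot\xi^2|\le|\xi^2\times\xi^3|\,|\widehat u(\xi^3)| .
\]
We claim that
\begin{equation}\label{area}
|\xi^2\times\xi^3|\le N\big(\mu(\xi^1)+\mu(\xi^2)+\mu(\xi^3)\big).
\end{equation}
Assign a nearest coordinate axis to each $\xi^n$. If the three axes coincide, \eqref{area} follows by splitting $\xi^2$ into its components along and across that axis. Otherwise some $\xi^l$ has an axis shared by neither of the other vectors. Its component along that axis is bounded by the sum of the other two values of $\mu$, so $|\xi^l|\le\sum_n\mu(\xi^n)$. The cross product of any two of the three vectors has the same length, and \eqref{area} follows again.

Thus $|I|\lesssim\int\langle N\rangle^{2r}\sum_n\mu(\xi^n)\prod_n|\widehat u(\xi^n)|$. This integrand is symmetric, so we may assume that $\xi^3$ is the shortest vector. The other two then have length at least $N/2$. With $F^{(r)}=\langle\xi\rangle^r|\widehat u|$,
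\[
|I|\lesssim\int\big(\mu(\xi^1)+\mu(\xi^2)+\mu(\xi^3)\big)\frac{F^{(r)}(\xi^1)F^{(r)}(\xi^2)F^{(\sigma)}(\xi^3)}{\langle\xi^3\rangle^\sigma}.
\]
Lemma \ref{tools}(a) gives $\|\mu F^{(r)}\|\lesssim D_r(u)$. In each of the three terms, apply Lemma \ref{tools}(b) with $F_1$ the factor that carries $\mu$. This yields
\[
|I|\lesssim D_r(u)^{\frac32}\|u\|_{H^r}^{\frac12}\|u\|_{H^\sigma}^{\frac12}D_\sigma(u)^{\frac12}+D_\sigma(u)\|u\|_{H^r}D_r(u).
\]
Young's inequality now gives \eqref{energy}. \qed

\section{Proof of Proposition \ref{nec} in Case I}\label{s4}

From now on we assume \eqref{hyp} and seek a contradiction. Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Whenever a field $\bar u$ is introduced, $u$ denotes the solution with $u(0)=\bar u(0)$, and $v$ and $f$ are as in \eqref{rel}.

Let $(V,P)$ be the global smooth solution of the 2D Euler equations in the $(x_1,x_3)$-plane with a given divergence-free datum in $C_c^\infty$. Fix $T>0$. For $0\le t\le T/\delta$, set
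\[
a=\delta\chi(\delta x_2),\qquad\bar u=a\,(V_1,0,V_3)(at,x_1,x_3),\qquad\bar p=a^2P(at,x_1,x_3).
\]
In Case I, $f=(-\nu_{12}\p_2^2\bar u_1,\ \p_2\bar p,\ -\nu_{32}\p_2^2\bar u_3)$. As $\delta\to0$,
\[
\|\bar u(0)\|_{H^s}=O(\delta^{1/2}),\qquad\|f\|=O(\delta^{5/2}),\qquad\|\nabla\bar u\|_{L^\infty}=O(\delta).
\]
So \eqref{hyp} applies, and \eqref{rel} gives $\|v(T/\delta)\|=O(\delta^{3/2})$. Therefore $\delta^{-1}u(T/\delta,x_1,y/\delta,x_3)$ converges in $L^2(\R^3)$ to a field that equals $V(T)$ for $|y|\le1$. Also $\delta^{-1/2}\|\bar u(0)\|_{\dot H^s}\to\|\chi\|\,\|V(0)\|_{\dot H^s}$. By Fatou's lemma, the vorticity $\omega$ of every such $V$ satisfies
\begin{equation}\label{eul}
\|\omega(T)\|_{\dot H^{s-1}(\R^2)}\le2M\|\omega(0)\|_{\dot H^{s-1}(\R^2)} .
\end{equation}

We disprove \eqref{eul} by the method of \cite{Ko,BL}. Take a steady flow $V^0=\Omega(|x|)x^\perp$ with $\Omega\in C_c^\infty((0,\infty))$, and a point $x_0$ with $\Omega'(|x_0|)\ne0$. Let $\omega^0$ be its vorticity and $\Phi_t$ its flow map. The matrix $F=\nabla\Phi_T(x_0)$ has determinant one, and $|F|\to\infty$ as $T\to\infty$. Let $g=\Delta\psi$, with $\psi\in C_c^\infty(\R^2)$ radial and nonzero, and take
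\[
\omega^h(0,x)=\omega^0(x)+h^{1/4}g\big((x-x_0)/h\big).
\]
The initial velocities belong to $C_c^\infty$. The initial vorticities are bounded in $C^{1/8}$ and supported in a fixed ball.

By the classical H\"older theory \cite[Chapter 4]{MB}, the velocities $V^h$ are bounded in $C^{1,1/8}$ on $[0,T]$, uniformly in $h$. They converge to $V^0$ in $L^2$ by the energy estimate, and so in $C^1$ by interpolation. Hence the flow maps $\Phi^h_t$ and their inverses converge in $C^1$.

Put $g_h(t,x)=h^{-1/4}\omega^h(t,\Phi_t^h(x_0)+hx)$. Since vorticity is transported,
\[
g_h(T)-h^{-1/4}\omega^0(x_0)\to g\circ F^{-1}\quad\text{locally uniformly.}
\]
Since $s>\frac94$, we also have $\|g_h(0)\|_{\dot H^{s-1}}\to\|g\|_{\dot H^{s-1}}$. Inequality \eqref{eul} is unchanged by this rescaling, so lower semicontinuity gives
\[
\int|F^{-\mathsf T}\xi|^{2s-2}|\widehat g(\xi)|^2\,d\xi\le4M^2\|g\|_{\dot H^{s-1}}^2 .
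\]
As $g$ is radial, the left side is at least $c|F|^{2s-2}$. This is a contradiction for large $T$. \qed

\section{Proof of Proposition \ref{nec} in Case II}\label{s5}

In this section and the next, $(x,y,z)$ are rescaled coordinates, $\zeta$ is the dual variable, and letter subscripts denote derivatives. We write $[g]_r=\||\zeta_3|^r\widehat g\|$. A \emph{test function} is a function $\varphi\in C_c^\infty(\R^3)$ with $[\varphi]_{-s}<\infty$. Any sufficiently high $z$-derivative of a $C_c^\infty$ function qualifies. The norm of $L^2((0,1)\times\R^3)$ is denoted by $\|\cdot\|_*$. We also note that \eqref{ns} is invariant under each reflection $x_j\mapsto-x_j$, $u_j\mapsto-u_j$. By uniqueness, solutions inherit these symmetries from their data.

Let $\beta=\nu_{31}>0$. In this section a \emph{profile} is a compactly supported function $\Theta\in C^1([0,1];H^\infty(\R^3))$ that is odd in $x$ and even in $z$. We set
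\[
U=\Theta_{zz},\qquad W=-\Theta_{xz},\qquad G(\Theta)=\sup_t\big(\|U_x\|_{L^\infty}+\|U_z\|_{L^2_zL^\infty_{x,y}}\big).
\]
For a continuous function $\gamma\ge0$ on $[0,1]$, define
\[
R_\gamma(\Theta)=U_t+UU_x+WU_z-\beta\Theta_{xxxx}+\gamma\,(xU_x+U-zU_z).
\]
The last term describes the interaction with the background strain $\gamma(t)(x,-z)$. We call $\gamma$ \emph{admissible} if there is a nondecreasing function $C_\gamma$ such that
\begin{equation}\label{adm}
|\langle U(1),\varphi\rangle|\le M[U(0)]_s[\varphi]_{-s}+C_\gamma(G(\Theta))\,\|R_\gamma(\Theta)\|_*\|\varphi\|
\end{equation}
for all profiles and all test functions. Here $M$ is always the constant in \eqref{hyp}.

We show that $0$ is admissible and that the integrals of admissible strains are bounded. We then show that every admissible strain can be increased by a fixed amount, which is a contradiction. The first step needs a trace estimate.

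\begin{lemma}\label{trace}
Let $v\in\Hs$ with $v_3$ odd in $x_3$, and let $0<k\le1$. For $|x_3|\le k^{-1/8}$,
\[
\|v_3(\cdot,x_3)\|_{L^2(\R^2)}\lesssim k\|v\|+k^{-1}D(v)+k^{\frac s2-\frac14}\|v\|_{\dot H^s}.
\]
\end{lemma}

\begin{proof}
Let $e=k|\widehat v|+k^{-1}q(\xi,\widehat v)^{1/2}$. By oddness, the Fourier transform of $v_3(\cdot,x_3)$ in $(x_1,x_2)$ is bounded by
\[
\int\min\big(1,k^{-1/8}|\xi_3|\big)|\widehat v_3|\,d\xi_3 .
\]
We apply the Cauchy--Schwarz inequality in three regions. The region $|\xi|\ge k^{-1/2}$ contributes at most $Ck^{s/2-1/4}\||\xi|^s\widehat v\|_{L^2_{\xi_3}}$. The region $|\xi_3|\le k^{3/4}$ contributes at most $Ck\|\widehat v\|_{L^2_{\xi_3}}$.

In the remaining region, put $r=|(\xi_1,\xi_2)|/k$ if $\nu_{32}>0$, and $r=|\xi_1|/k$ otherwise. Since $\nu_{31}>0$, we have $r|\widehat v_3|\lesssim e$. If $\nu_{32}>0$, incompressibility gives $|\xi_3\widehat v_3|\le re$. If $\nu_{32}=0$, it gives $|\xi_3\widehat v_3|\le re+|\xi_2\widehat v_2|$. In that case $\nu_{22}+\nu_{23}>0$, so
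\[
|\xi_2\xi_3\widehat v_2|\lesssim|\xi|\,q(\xi,\widehat v)^{1/2}\le k^{1/2}e .
\]
In both cases,
\[
|\widehat v_3|\lesssim\min\Big(\frac1r,\frac r{|\xi_3|}\Big)e+\frac{k^{1/2}}{\xi_3^2}\,e .
\]
The minimum has norm $2$ in $L^2(d\xi_3)$. The function $k^{3/8}/|\xi_3|$ has norm $\sqrt2$ in $L^2(|\xi_3|\ge k^{3/4})$. So this region contributes at most $C\|e\|_{L^2_{\xi_3}}$. Taking the $L^2$ norm in $(\xi_1,\xi_2)$ finishes the proof.
\end{proof}

\begin{lemma}\label{zero}
The function $\gamma=0$ is admissible.
\end{lemma}

\begin{proof}
Fix a profile, and let $k\to0$. The symbols $O$ and $o$ may depend on the profile, but $C$ does not. For $0\le t\le k^{-4}$, set
\[
\bar u=(k^3U,0,k^4W),\qquad\bar p=-\beta k^6\Theta_{xxx},
\]
with all functions evaluated at $(k^4t,kx_1,k^3x_2,x_3)$. This substitution multiplies $L^2$ norms by $k^{-2}$. Thus
\[
\|\bar u(t)\|_{H^s}=O(k),\qquad\|\bar u(0)\|_{\dot H^s}=k\big([U(0)]_s+o(1)\big).
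\]
In particular \eqref{hyp} applies and $\|v\|_{\dot H^s}=O(k)$. Also $v_3$ is odd in $x_3$.

The pressure satisfies $\p_3\bar p=\nu_{31}\p_1^2\bar u_3$. Since $\nu_{11}=\nu_{13}=\nu_{33}=0$, the residual $f$ equals $k^7R_0(\Theta)e_1$ plus terms of order $k^8$ or smaller. Hence $\|f\|\le k^5(\|R_0(\Theta)(k^4t)\|+o(1))$.

The entries of $\nabla\bar u$ are $O(k^5)$, except for $\p_1\bar u_1=-\p_3\bar u_3=k^4U_x$ and $\p_3\bar u_1=k^3U_z$. For small $k$ the support of $\bar u$ lies in $|x_3|\le k^{-1/8}$. Write $G=G(\Theta)$. Since $\frac s2-\frac14>1$, Lemma \ref{trace} gives
\[
\Big|\int v_3\,\p_3\bar u_1\,v_1\,dx\Big|\le CGk^3\big(k\|v\|+k^{-1}D(v)+o(k^2)\big)\|v\| .
\]
By \eqref{rel} and Young's inequality,
\[
\frac d{dt}\|v\|^2\le Ck^4(1+G)^2\|v\|^2+Ck^6\big(\|R_0(\Theta)(k^4t)\|^2+o(1)\big).
\]
Consequently $\|v(k^{-4})\|\le k\,e^{C(1+G)^2}(\|R_0(\Theta)\|_*+o(1))$.

Now pair $\bar u_1=u_1-v_1$ at time $k^{-4}$ with $\varphi^k=k^3\varphi(kx_1,k^3x_2,x_3)$. This gives
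\[
k^2|\langle U(1),\varphi\rangle|\le\|u(k^{-4})\|_{\dot H^s}\,k[\varphi]_{-s}+\|v(k^{-4})\|\,k\|\varphi\| .
\]
Use \eqref{hyp}, divide by $k^2$, and let $k\to0$.
\end{proof}

A change of variables removes the background strain. Let
\[
J(t)=\exp\int_0^t\gamma,\qquad X=x/J,\quad Z=Jz,\qquad\Theta=J^{-3}\,\Xi(t,X,y,Z).
\]
Put $\cU=\Xi_{ZZ}$, $\cW=-\Xi_{XZ}$ and $Q=\cU\cU_X+\cW\cU_Z$. Then
\begin{equation}\label{move}
U=J^{-1}\cU,\qquad R_\gamma(\Theta)=J^{-1}\big(\cU_t+J^{-2}Q-\beta J^{-6}\Xi_{XXXX}\big).
\end{equation}

\begin{lemma}\label{upper}
There is $K<\infty$ such that $J(1)\le K$ for every admissible $\gamma$.
\end{lemma}

\begin{proof}
Fix $\Psi\in C_c^\infty(\R^3)$, odd in $X$ and even in $Z$, such that $g=\Psi_{ZZ}$ is a nonzero test function. Take
\[
\Xi=\Psi(\eta X,y,Z),\qquad\varphi=g\big(\eta x/J(1),y,J(1)z\big).
\]
As $\eta\to0$, $G(\Theta)$ stays bounded, and $\|R_\gamma(\Theta)\|_*=O(\eta^{1/2})$ by \eqref{move}. Multiplying \eqref{adm} by $\eta$ and passing to the limit gives
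\[
J(1)^{-1}\|g\|^2\le MJ(1)^{-s}[g]_s[g]_{-s}.
\]
Since $s>1$, this bounds $J(1)$.
\end{proof}

\begin{lemma}\label{layer}
There is $c=c(K)>0$ with the following property. For every continuous $\gamma\ge0$ with $J(1)\le K$, there are profiles $\Theta^n$ such that
\begin{itemize}
\item $U^n$ is bounded in $C([0,1];H^m)$ for an integer $m\ge\max(s,4)$;
\item $\|R_\gamma(\Theta^n)\|_*\to0$;
\item $\gamma_n(t)=U^n_x(t,0)$ converges uniformly on $[0,1]$ to a function $\tilde\gamma\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$, but not on $\gamma$ or $n$. Let $\Pi_n$ be the Fourier projection onto $\{|\zeta|\le n,\ |\zeta_3|\ge1/n\}$. Fix $\psi\ne0$ such that $\widehat\psi\in C_c^\infty(\{\zeta_3\ne0\})$ is nonnegative and even in each variable. For large $n$, solve the ordinary differential equation
\begin{equation}\label{gal}
\cU_t+J^{-2}\Pi_nQ=\beta J^{-6}\Xi_{XXXX},\qquad\Xi=\p_Z^{-2}\cU,\qquad\cU(0)=-\varepsilon\psi_X
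\end{equation}
in $\Pi_nL^2$. The required parities are preserved.

\emph{Uniform bounds.} Since $\cW_Z=-\cU_X$, we have
\[
\p_Z\int\cW^2\,dX\,dy=2\int\cW_X\,\cU\,dX\,dy .
\]
The same identity holds for derivatives. Hence, for $|\alpha|\le m$,
\[
\sup_Z\|\p^\alpha\cW\|_{L^2(\R^2)}\lesssim N:=\|\cU\|_{H^m}+\|\cW_X\|_{H^m}.
\]
Recall that $H^a(\R^2)\cdot H^b(\R^2)\subset L^2(\R^2)$ when $a,b\ge0$ and $a+b>1$. Applying this for each $Z$ gives
\[
\|\cU\cW\|+\|\p^\alpha\cW\,\p^{\alpha'}\cU_Z\|\lesssim N\|\cU\|_{H^m}\qquad\text{if }|\alpha|+|\alpha'|\le m,\ |\alpha'|\le m-1 .
\]
In particular $\|Q\|_{H^{m-1}}\lesssim N\|\cU\|_{H^m}$.

In the $H^m$ estimate for \eqref{gal}, the top order transport terms cancel. Moreover $\langle\Xi_{XXXX},\cU\rangle=-\|\cW_X\|^2$. Therefore
\[
\frac12\frac d{dt}\|\cU\|_{H^m}^2+\beta K^{-6}\|\cW_X\|_{H^m}^2\le CN\|\cU\|_{H^m}^2 .
\]
For small $\varepsilon=\varepsilon(K)$, the solution exists on $[0,1]$ and satisfies
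\[
\sup_t\|\cU\|_{H^m}+\|N\|_{L^2(0,1)}\le C\varepsilon,\qquad\|Q\|_{L^2(0,1;H^{m-1})}\le C\varepsilon^2 .
\]

\emph{The residual.} We have $Q=(\cU^2)_X+(\cU\cW)_Z$. Treating $|\zeta|>n$ and $|\zeta_3|<1/n$ separately,
\[
\|(1-\Pi_n)Q\|\lesssim n^{-1}\|Q\|_{H^1}+n^{-1/2}\|\cU\cU_X\|_{L^1_ZL^2_{X,y}}+n^{-1}\|\cU\cW\| .
\]
This tends to zero in $L^2(0,1)$.

\emph{The strain at the origin.} The linear propagator of \eqref{gal} from time $\tau$ to time $t$ has symbol $\exp(-\beta\zeta_1^4\zeta_3^{-2}\int_\tau^tJ^{-6})$. This symbol is at most one, and it is bounded below on the support of $\widehat\psi$. The Fourier transform of $\cU_X(0)$ is $\varepsilon\zeta_1^2\widehat\psi\ge0$. Since $H^{m-1}\subset C^1$, Duhamel's formula gives
\[
\cU_X(t,0)\ge c_1\varepsilon-C\varepsilon^2\ge c_1\varepsilon/2
\]
for some $c_1>0$, once $\varepsilon$ is fixed small enough.

For fixed $l$, \eqref{gal} shows that $(\Pi_l\cU_X)(t,0)$ is bounded in $H^1(0,1)$, uniformly in $n$. By the $H^m$ bound, $((1-\Pi_l)\cU_X)(t,0)\to0$ as $l\to\infty$, uniformly in $t$ and $n$. So a subsequence of $\cU_X(\cdot,0)$ converges uniformly.

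Finally, multiply $\Xi$ by $\chi(X/\ell)\chi(y/\ell)\chi(Z/\ell)$. For fixed $n$, the product converges to $\Xi$ in $C^1([0,1];H^\infty)$ as $\ell\to\infty$. Take $\ell=\ell_n$ large and use \eqref{move}. Since $U_x(t,0)=J^{-2}\cU_X(t,0)$, the lemma follows with $c=c_1\varepsilon/(2K^2)$.
\end{proof}

\begin{proof}[Completion of the proof in Case II]
Let $\gamma$ be admissible. By Lemma \ref{upper}, we may take $\Theta^n$ and $\tilde\gamma$ from Lemma \ref{layer}. We claim that $\gamma+\tilde\gamma$ is admissible.

Fix a profile $\Theta$ and a test function $\varphi$. For small $\rho>0$, let
\[
\Theta^\rho=\rho^5\,\Theta\Big(t,\frac x\rho,\frac y\rho,\frac z{\rho^2}\Big),\qquad\varphi^\rho=\rho\,\varphi\Big(\frac x\rho,\frac y\rho,\frac z{\rho^2}\Big).
\]
Then $G(\Theta^\rho)=G(\Theta)$, and
\begin{gather*}
\|R_{\gamma+\tilde\gamma}(\Theta^\rho)\|_*=\rho^3\|R_{\gamma+\tilde\gamma}(\Theta)\|_*,\qquad\langle U^\rho(1),\varphi^\rho\rangle=\rho^6\langle U(1),\varphi\rangle,\\
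[U^\rho(0)]_s=\rho^{3-2s}[U(0)]_s,\qquad[\varphi^\rho]_{-s}=\rho^{3+2s}[\varphi]_{-s},\qquad\|\varphi^\rho\|=\rho^3\|\varphi\| .
\end{gather*}

The functions $U^n$ are bounded in $C^2$. By parity, $U^n=0$ on $x=0$ and $W^n=-\int_0^zU^n_x$. So on the support of $\Theta^\rho$, uniformly in $n$,
\[
U^n=\gamma_nx+O(\rho^2),\qquad U^n_x=\gamma_n+O(\rho),\qquad W^n=-\gamma_nz+O(\rho^3),\qquad U_z^n=O(1).
\]
Also $U^\rho=O(\rho)$, $U^\rho_x=O(1)$, $U^\rho_z=O(\rho^{-1})$ and $W^\rho=O(\rho^2)$. The cross terms in $R_\gamma(\Theta^n+\Theta^\rho)$ are therefore
\[
U^nU^\rho_x+U^n_xU^\rho+W^nU^\rho_z+W^\rho U^n_z=\gamma_n\big(xU^\rho_x+U^\rho-zU^\rho_z\big)+O(\rho^2).
\]
They are supported in a set of measure $O(\rho^4)$. Hence
\[
\limsup_{n\to\infty}\|R_\gamma(\Theta^n+\Theta^\rho)\|_*\le\rho^3\|R_{\gamma+\tilde\gamma}(\Theta)\|_*+O(\rho^4).
\]

Apply \eqref{adm} to $\Theta^n+\Theta^\rho$ and $\varphi^\rho$. The terms $\langle U^n(1),\varphi^\rho\rangle$ and $[U^n(0)]_s[\varphi^\rho]_{-s}$ are $O(\rho^{3+2s})=o(\rho^6)$, uniformly in $n$. Divide by $\rho^6$, let $n\to\infty$, and then let $\rho\to0$. We obtain \eqref{adm} for $\gamma+\tilde\gamma$, with the same $M$ and with
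\[
C_{\gamma+\tilde\gamma}(G)=C_\gamma\big(G+\sup_nG(\Theta^n)\big).
\]
This proves the claim.

Starting from Lemma \ref{zero}, $j$ repetitions give an admissible $\gamma\ge jc$. For $jc>\log K$, this contradicts Lemma \ref{upper}.
\end{proof}

\section{Proof of Proposition \ref{nec} in Case III}\label{s6}

Case III is symmetric in $x_2$ and $x_3$. By \eqref{H1}, we may therefore assume one of the following, and define $\theta$ accordingly:
\begin{itemize}
\item[(a)] $\nu_{23}>0$, and $\theta=0$;
\item[(b)] $\nu_{23}=\nu_{32}=0$, $\nu_{22}>0$, $\nu_{22}\ge\nu_{33}$, and $\theta=\nu_{33}/(\nu_{22}+\nu_{33})$.
\end{itemize}
Let $\theta'=1-\theta\ge\frac12$ and $\kappa=\nu_{11}+\theta'\nu_{33}$. Since $\nu_{13}=0$, \eqref{H1} gives $\kappa>0$.

In this section a \emph{profile} is a function $\Theta\in C^1([0,1];H^\infty(\R^3))$ that is odd in $y$ and in $z$, and vanishes for large $|(y,z)|$. We set
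\begin{gather*}
(U,V,W)=(\Theta_{yz},-\theta\Theta_{xz},-\theta'\Theta_{xy}),\\
R(\Theta)=U_t+UU_x+VU_y+WU_z-\kappa U_{xx},\\
G(\Theta)=\sup_t\big(\|U_x\|_{L^\infty}+\|yU_y\|_{L^\infty}+\|zU_z\|_{L^\infty}\big).
\end{gather*}

\begin{lemma}\label{red}
For every profile and every test function,
\begin{equation}\label{adm3}
|\langle U(1),\varphi\rangle|\le M[U(0)]_s[\varphi]_{-s}+e^{C(1+G(\Theta))^2}\|R(\Theta)\|_*\|\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le t\le\delta^{-2}$, set
\[
\bar u=(\delta U,\delta^{3/2}V,\delta^2W)(\delta^2t,\delta x_1,\delta^{1/2}x_2,x_3),\qquad\bar p=\nu_{33}\p_3\bar u_3=-\theta'\nu_{33}\delta^2U_x .
\]
The field $\bar u$ is divergence free, and the substitution multiplies $L^2$ norms by $\delta^{-3/4}$. As $\delta\to0$,
\[
\|\bar u(0)\|_{H^s}=O(\delta^{1/4}),\qquad\|\bar u(0)\|_{\dot H^s}=\delta^{1/4}\big([U(0)]_s+o(1)\big).
\]

Since $\nu_{12}=\nu_{13}=0$, we have $f_1=\delta^3R(\Theta)$ exactly. Up to terms of order $\delta^{7/2}$,
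\[
f_2=\p_2\bar p-\nu_{22}\p_2^2\bar u_2-\nu_{23}\p_3^2\bar u_2,\qquad f_3=-\nu_{32}\p_2^2\bar u_3 .
\]
In case (b) both expressions vanish, because $\theta\nu_{22}=\theta'\nu_{33}$ gives $\bar p=\nu_{22}\p_2\bar u_2$. In case (a) we have $\bar u_2=0$. After integration by parts, the contribution of these expressions to $\int f\cdot v$ is then at most
\[
\|\p_2\bar u_3\|\big(\nu_{33}\|\p_3v_2\|+\nu_{32}\|\p_2v_3\|\big)=O(\delta^{7/4})D(v),
\]
where we used $\nu_{23}>0$. In both cases,
\[
\Big|\int f\cdot v\,dx\Big|\le\delta^{9/4}\big(\|R(\Theta)(\delta^2t)\|+o(1)\big)\|v\|+O(\delta^{7/4})D(v).
\]

For $j=2,3$, the component $v_j$ is odd in $x_j$. Hardy's inequality and Lemma \ref{tools}(a) give
\[
\|v_j/x_j\|\le2\|\p_jv_j\|\lesssim D(v).
\]
Write $G=G(\Theta)$. For small $\delta$ we have $\|\p_1\bar u\|_{L^\infty}\le\delta^2(1+G)$, and $\|x_j\p_j\bar u\|_{L^\infty}\le\delta(1+G)$ for $j=2,3$. Thus \eqref{rel} implies
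\[
\frac d{dt}\|v\|^2\le C\delta^2(1+G)^2\|v\|^2+C\delta^{5/2}\big(\|R(\Theta)(\delta^2t)\|^2+o(1)\big).
\]
It follows that $\|v(\delta^{-2})\|\le\delta^{1/4}e^{C(1+G)^2}(\|R(\Theta)\|_*+o(1))$. Pair $\bar u_1=u_1-v_1$ at time $\delta^{-2}$ with $\delta\varphi(\delta x_1,\delta^{1/2}x_2,x_3)$, and conclude as in Lemma \ref{zero}.
\end{proof}

We next construct an exact solution of the reduced equation with a large strain near the $x$-axis. Fix $K>1$, and put
\[
J(t)=1+Kt,\qquad\gamma=K/J=J'/J .
\]

\begin{lemma}\label{carrier}
For small $\eta>0$ there is $U^0\in C^1([0,1];H^\infty)$, even in $y$ and in $z$ and vanishing for large $|(y,z)|$, with the following properties. The function $\Theta^0=\int_0^y\int_0^zU^0$ satisfies $R(\Theta^0)=0$ and $G(\Theta^0)\le C_K$. For $|y|,|z|\le2^{-1/\eta}$ we have $U^0=A(t,x)$, where
\begin{equation}\label{close}
\eta|A-\gamma x|+|A_x-\gamma|\le C_K\eta\qquad\text{for }|\eta x|\le J(t).
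\end{equation}
\end{lemma}

\begin{proof}
Choose $b_0\in C_c^\infty(\R)$ with $b_0=Kx$ on $[-1,1]$ and $b_0'\ge-\frac12$. The equation $b_t+bb_x=0$ with datum $b_0(x)\chi(y)\chi(z)$ has a smooth, compactly supported solution on $[0,1]$. It equals $\gamma x$ for $|x|\le J$ and $|y|,|z|\le1$.

Define the averaging operators
\[
S_2g=\int_0^1g(x,\tau^\eta y,z)\,d\tau,\qquad S_3g=\int_0^1g(x,y,\tau^\eta z)\,d\tau .
\]
For $\eta\le1$ they have norm at most $2$ on $W^{1,\infty}$ and on $H^m$, $m\ge0$. Consider
\begin{gather}
B_t+BB_x-\eta(c_2B_y+c_3B_z)=\kappa\eta^2B_{xx},\qquad B(0)=b(0),\label{B}\\
c_2=\theta\,y\chi(y/3)\,S_2B_x,\qquad c_3=\theta'z\chi(z/3)\,S_3B_x .\notag
\end{gather}

\emph{Existence.} We have $\|c_j\|_{H^m}\lesssim\|B_x\|_{H^m}$ and $\|c_j\|_{W^{1,\infty}}\lesssim\|B\|_{H^4}$. The usual commutator estimate gives, for $m\ge4$,
\[
\frac d{dt}\|B\|_{H^m}^2+2\kappa\eta^2\|B_x\|_{H^m}^2\le C\|B\|_{H^4}\big(\|B\|_{H^m}+\eta\|B_x\|_{H^m}\big)\|B\|_{H^m}.
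\]
The term containing $B_x$ is absorbed by Young's inequality. Friedrichs' method thus gives an $H^\infty$ solution, which continues as long as its $H^4$ norm is bounded.

Let $e=B-b$. While $\|e\|_{H^4}\le1$, the same estimate gives
\[
\frac d{dt}\|e\|_{H^4}^2+2\kappa\eta^2\|e_x\|_{H^4}^2\le C_K\|e\|_{H^4}^2+C_K\eta\big(1+\|e_x\|_{H^4}\big)\|e\|_{H^4}.
\]
For small $\eta$, therefore, $B$ exists on $[0,1]$ and $\|B-b\|_{H^4}\le C_K\eta$.

\emph{Finite propagation.} Let $L=\sup(|c_2|+|c_3|)\le C_K$, and take $\eta L\le\frac12$. Perform the $L^2$ estimate for \eqref{B} on the region $|z|>2+\eta Lt$. The boundary terms have a favorable sign, and $B(0)$ vanishes there. Hence $B=0$ for $|z|\ge3$.

The derivative $E=B_z$ satisfies
\[
E_t+(BE)_x-\eta c_2E_y-\eta(c_3E)_z-\kappa\eta^2E_{xx}=\eta\theta\,y\chi(y/3)\,B_y\,S_2E_x .
\]
Perform its $L^2$ estimate on the region $|z|<1-\eta Lt$. The boundary terms again have a favorable sign. The operator $S_2$ acts at fixed $z$, so the right side is controlled using the dissipation in the same region. Since $E(0)$ vanishes there, $B_z=0$ for $|z|\le\frac12$. In the same way, $B=0$ for $|y|\ge3$ and $B_y=0$ for $|y|\le\frac12$. In particular, the cutoffs in $c_2$ and $c_3$ may be dropped from \eqref{B}.

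\emph{Change of variables.} Put
\[
U^0(t,x,y,z)=\eta^{-1}B\big(t,\eta x,|y|^\eta,|z|^\eta\big).
\]
This function is smooth, because $B$ is independent of its second or third spatial argument when that argument is near zero. With $B$ and its derivatives evaluated at $(t,\eta x,|y|^\eta,|z|^\eta)$,
\begin{gather*}
U^0_x=B_x,\qquad yU^0_y=|y|^\eta B_y,\qquad zU^0_z=|z|^\eta B_z,\\
V^0=-\theta y\,S_2B_x,\qquad W^0=-\theta'z\,S_3B_x .
\end{gather*}
So $G(\Theta^0)\le C_K$, and \eqref{B} is exactly the equation $\eta R(\Theta^0)=0$. Finally, $A=\eta^{-1}B(t,\eta x,0,0)$, and \eqref{close} follows from $\|B-b\|_{C^1}\le C_K\eta$.
\end{proof}

\begin{proof}[Completion of the proof in Case III]
Fix $\Psi\in C_c^\infty((-1,1)^3)$, independent of $K$ and odd in $y$ and in $z$, such that $g=\Psi_{yz}$ is a nonzero test function. For $0<h\le2^{-1/\eta}$, define the short wave
\[
\widetilde\Theta=h^2J^{-2}\,\Psi\Big(\frac{\eta x}J,\frac{J^\theta y}h,\frac{J^{\theta'}z}h\Big),\qquad
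\widetilde U=J^{-1}g\Big(\frac{\eta x}J,\frac{J^\theta y}h,\frac{J^{\theta'}z}h\Big).
\]
Then $G(\widetilde\Theta)\le C_K$, and
\[
\widetilde U_t+\gamma\big(x\widetilde U_x+\widetilde U-\theta y\widetilde U_y-\theta'z\widetilde U_z\big)=0 .
\]
On the support of $\widetilde\Theta$ we have $(U^0,V^0,W^0)=(A,-\theta yA_x,-\theta'zA_x)$. Hence
\begin{align*}
R(\Theta^0+\widetilde\Theta)={}&(A-\gamma x)\widetilde U_x+(A_x-\gamma)\big(\widetilde U-\theta y\widetilde U_y-\theta'z\widetilde U_z\big)\\
&+\widetilde U\widetilde U_x+\widetilde V\widetilde U_y+\widetilde W\widetilde U_z-\kappa\widetilde U_{xx}.
\end{align*}
Each $x$-derivative of $\widetilde\Theta$ brings a factor $\eta$. Together with \eqref{close}, this bounds every term by $C_K\eta$. The support has measure at most $8\lambda^2$, where $\lambda=h\eta^{-1/2}$. Thus
\begin{equation}\label{res}
\|R(\Theta^0+\widetilde\Theta)\|_*\le C_K\eta\lambda .
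\end{equation}

The function $\Theta^0$ need not decay in $(y,z)$, so we replace it by the profile $\chi(y/\ell)\chi(z/\ell)\Theta^0$. For large $\ell$, nothing changes in the square $|y|,|z|\le\ell$, which contains the $(y,z)$-support of $U^0$. Outside this square, the first velocity component is
\[
U'=\ell^{-1}\chi'(z/\ell)\Theta^0_y+\ell^{-1}\chi'(y/\ell)\Theta^0_z+\ell^{-2}\chi'(y/\ell)\chi'(z/\ell)\Theta^0 .
\]
Here $\Theta^0_y$ has bounded support in $y$, and $\Theta^0_z$ has bounded support in $z$. So $U'$, $U'_t$ and all spatial derivatives of $U'$ are $O(\ell^{-1/2})$ in $L^2$. Also $U'_x$, $yU'_y$ and $zU'_z$ are $O(\ell^{-1})$ in $L^\infty$, and all three velocity components stay bounded. The cutoff therefore changes every quantity in \eqref{adm3} by $o(1)$ as $\ell\to\infty$. Consequently \eqref{adm3} holds for $\Theta^0+\widetilde\Theta$.

Let $J_1=1+K$ and $\varphi=J_1\widetilde U(1)$. Then $\langle U^0(1),\varphi\rangle=0$, because $U^0$ is independent of $z$ in a box containing the support of $\varphi$. Moreover,
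\begin{gather*}
\langle\widetilde U(1),\varphi\rangle=\lambda^2J_1^{-1}\|g\|^2,\qquad\|\varphi\|=\lambda\|g\|,\\
[\widetilde U(0)]_s=\lambda h^{-s}[g]_s,\qquad[\varphi]_{-s}=\lambda h^sJ_1^{-\theta's}[g]_{-s}.
\end{gather*}
Dividing \eqref{adm3} by $\lambda^2$ and using \eqref{res}, we obtain
\[
J_1^{-1}\|g\|^2\le M\big([g]_s+\eta^{1/2}h^{s-1}[U^0(0)]_s\big)J_1^{-\theta's}[g]_{-s}+C_K\eta .
\]
Let $h\to0$ and then $\eta\to0$. This gives
\[
(1+K)^{\theta's-1}\le M[g]_s[g]_{-s}\|g\|^{-2}.
\]
Since $\theta's\ge s/2>1$, this fails for large $K$. The proof of Proposition \ref{nec} is complete.
\end{proof}

\end{document}
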